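\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1.15in,bottom=1.15in,left=1.3in,right=1.3in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of the classification of analytic\\ one-frequency $\SO(3,\R)$-cocycles}
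\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hou, Pan and Zhou classified analytic one-frequency $\SO(3,\R)$-cocycles by their acceleration, using renormalization and two KAM schemes. We give a proof that uses neither. Zero acceleration yields almost reducibility by matrix factorization and the maximum principle. Nonzero acceleration yields an invariant axis by Schwarz reflection. The recurrent Diophantine condition for the normal form is replaced by the optimal condition $\beta(\alpha)=0$.
\end{abstract}

\section{Introduction}

The model for a classification theorem in dynamics is the theory of circle diffeomorphisms, where a single number determines the map up to conjugacy, and the arithmetic of that number governs the regularity of the conjugacy. Hou, Pan and Zhou \cite{HPZ} found a theorem of this kind for analytic cocycles with values in $\SO(3,\R)$. We show here that it follows quickly from classical function theory on a strip.

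Let $\T=\R/\Z$ and $\alpha\in\R\setminus\Q$. A map $A\in C^\omega(\T,\SO(s,\R))$ defines the \emph{cocycle} $(\alpha,A):(x,v)\mapsto(x+\alpha,A(x)v)$. Its iterates are $(n\alpha,A_n)$, where $A_0=I$ and $A_{n+1}(x)=A_n(x+\alpha)A(x)$ for $n\in\Z$. A change of coordinates $B$ replaces $A$ by its \emph{conjugate}
\[
A^B(x)=B(x+\alpha)A(x)B(x)^{-1}.
\]
The map $A$ extends holomorphically to some strip $S_h=\{z\in\C:|\Im z|<h\}$. At height $y$, the sum of the $k$ largest \emph{Lyapunov exponents} is
\begin{equation}\label{LE}
L^k(y)=\lim_{n\to\infty}L^k_n(y),\qquad
L^k_n(y)=\frac1n\int_0^1\ln\|\Lambda^kA_n(x+iy)\|\,dx .
\end{equation}
All matrix norms are operator norms.

\subsection{Accelerations}

Since $L^k(0)=0$, the information lies in the slopes at $0$. These are the \emph{accelerations} of \cite{A15,AJS}:
\[
\omega^k=\lim_{y\to0^+}\frac{L^k(y)}{2\pi y},\qquad \omega_k=\omega^k-\omega^{k-1},\qquad \omega^0=0 .
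\]

Let $s=3$. Put $\chi=1$ if the loop $A$ is homotopic to a constant, and $\chi=2$ otherwise. We call $(\alpha,A)$ \emph{$C^\omega$-almost reducible} if there are $B_j\in C^\omega(\R/\chi\Z,\SO(3,\R))$ such that the maps $A^{B_j}$ extend holomorphically to a fixed strip and converge there uniformly to a constant. We write
\[
R_\theta=\exp\begin{pmatrix}0&2\pi\theta&0\\-2\pi\theta&0&0\\0&0&0\end{pmatrix},
\qquad
\beta(\alpha)=\limsup_{k\to\infty}\frac{-\ln\dist(k\alpha,\Z)}{k}.
\]

\begin{Main}\label{thmA}
Let $\alpha\in\R\setminus\Q$ and $A\in C^\omega(\T,\SO(3,\R))$.
\begin{enumerate}
\item The cocycle $(\alpha,A)$ is $C^\omega$-almost reducible if and only if $\omega_1=0$.
\item If $\omega_1\ne0$, then $\omega_1$ is a positive integer, and there are $B\in C^\omega(\T,\SO(3,\R))$ and $\varphi\in C^\omega(\T,\R)$ with
\[
A^B(x)=R_{\omega_1x+\varphi(x)}.
\]
If $\beta(\alpha)=0$, in particular if $\alpha$ is recurrent Diophantine, then $\varphi$ can be taken constant.
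\end{enumerate}
\end{Main}

A number is \emph{recurrent Diophantine} if infinitely many of its iterates under the Gauss map satisfy one fixed Diophantine condition. Such a number is itself Diophantine, because the Diophantine numbers are $\mathrm{GL}(2,\Z)$-invariant. Hence it has $\beta(\alpha)=0$.

Theorem~\ref{thmA} is the main theorem of \cite{HPZ}, with the factor $2\pi$ in the normal form written out. There, part (2) is proved for recurrent Diophantine $\alpha$, and the remaining frequencies are left as a question. The condition $\beta(\alpha)=0$ for a constant $\varphi$ cannot be weakened (Remark~\ref{sharp}).

The period $\chi$ needs a comment. A footnote in the 2023 preprint of \cite{HPZ} prescribes period one for all $\SO(3,\R)$-conjugacies. We obtain period one in (2), and in (1) whenever $A$ is homotopic to a constant. In the remaining case period one is impossible, since a $1$-periodic conjugacy preserves the class of $A$ in $\pi_1(\SO(3,\R))=\Z/2\Z$. This case does occur, as Karaliolios \cite{Ka26} points out. The loop
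\begin{equation}\label{model}
E(x)=R_x\diag(1,-1,-1)
\end{equation}
is not contractible, while $E_2=R_\alpha$ is constant, so that $\omega_1=0$. Thus (1) has to be read with the period $\chi$. Remark~\ref{period} describes what $1$-periodic conjugacies achieve when $\chi=2$.

\subsection{Dynamical degree}

Let $s$ be arbitrary. By the mean ergodic theorem, the skew-symmetric matrices $D_n=\frac1nA_n^{-1}A_n'$ converge in $L^2(\T)$ to a map $D$ with $D(x+\alpha)=A(x)D(x)A(x)^{-1}$. The eigenvalues $2\pi id_1,\dots,2\pi id_s$ of $D(x)$ are therefore almost everywhere constant. Ordered so that $d_1\ge\dots\ge d_s$, the $d_k$ form the \emph{vector of dynamical degree}, a notion due to Krikorian \cite{K01} and Fr\k{a}czek \cite{Fr}. We do not need the second theorem of \cite{HPZ} for Theorem~\ref{thmA}, but it too has a proof of a few lines.

\begin{Main}\label{thmB}
If $\alpha\in\R\setminus\Q$ and $A\in C^\omega(\T,\SO(s,\R))$, then $\omega_k=d_k$ for $k=1,\dots,s$.
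\end{Main}

In particular, for $s=3$, almost reducibility is also equivalent to the vanishing of the dynamical degree.

\subsection{History and comments}

The global study of compact cocycles began with Krikorian's work on $\SU(2)$ \cite{K01}, continued by Fr\k{a}czek \cite{Fr} and Karaliolios \cite{Ka16}. Its method is to renormalize until the cocycle is near a model, and then to apply a local theorem. The proof in \cite{HPZ} follows this plan. It takes the convergence of renormalization from \cite{AKP,P23}. Near constants it uses the embedding theorem of \cite{YZ} and a KAM scheme based on \cite{HY}, with estimates strong enough to undo the renormalization. Near the other models it uses a second KAM scheme and the length estimates of \cite{K01,Ka16}. The note \cite{Ka26} sketches the case $\chi=2$ along the same lines. We know of no other proof.

Our argument rests on two published theorems. The first is Avila's quantization of the acceleration, with its companion statement on uniform hyperbolicity \cite{A15}. Quantization is also used in \cite{HPZ}, and Appendix~\ref{app} shows that the hyperbolicity we need follows from our main lemma. The second is the Wiener--Masani factorization theorem \cite{WM}.

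When $\omega_1=0$, we choose almost invariant Hermitian metrics on the two edges of a strip and factor them as $B^*B$, with $B$ holomorphic inside. By the maximum principle, the conjugate by $B$ is almost unitary on the whole strip, and hence almost constant. When $\omega_1\neq0$, the cocycle is hyperbolic just above the real axis. Convexity forces the stable and unstable directions to become orthogonal as one approaches the axis, so they continue across it by reflection.

Several ingredients are borrowed. The metrics are the Lyapunov metrics of Pesin theory, which Bochi and Navas \cite{BN} used to conjugate continuous cocycles with zero exponents close to orthogonal ones. Extending boundary metrics by factorization is familiar from complex interpolation \cite{CS} and from Donaldson's Dirichlet problem \cite{Do}. The removal of the monodromy is Floquet's device. Continuing a hyperbolic splitting through a symmetry of its Fourier coefficients is an idea of Avila \cite[Remark 13]{A15} for $\SL(2,\R)$, worked out by Xia and Xu \cite[\S2.4]{XX}. In their setting the symmetry comes from stationarity of the Lyapunov exponent. To our knowledge, the use of factorization to obtain analytic almost reducibility is new.

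The method gives no useful bound on the size of the conjugacies. It therefore does not replace the quantitative local estimates that \cite{HPZ} proves on the way to Theorem~\ref{thmA}.

\section{Preliminary}

\subsection{The lift to $\SU(2)$}

The adjoint representation is a holomorphic double cover $\Pi:\SL(2,\C)\to\SO(3,\C)$ with kernel $\{\pm I\}$, which maps $\SU(2)$ onto $\SO(3,\R)$. In a suitable basis it sends $\diag(e^{i\pi\theta},e^{-i\pi\theta})$ to $R_\theta$. The singular value decomposition gives $\|g^{-1}\|=\|g\|$ and $\|\Pi(g)\|=\|g\|^2$.

Given $A\in C^\omega(\T,\SO(3,\R))$, fix an analytic lift $U:\R\to\SU(2)$ with $\Pi\circ U=A$. It is $\chi$-periodic, and its holomorphic extension satisfies
\begin{equation}\label{sym}
U(z+1)=\pm U(z),\qquad U(\bar z)^*=U(z)^{-1}.
\end{equation}
The iterates $U_n$ satisfy the same identities. So $\|U_n(z)\|$ is $1$-periodic and invariant under $z\mapsto\bar z$. We set
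\[
\ell_n(y)=\int_0^1\ln\|U_n(x+iy)\|\,dx,\qquad L(y)=\lim_{n\to\infty}\frac{\ell_n(y)}n=\frac12L^1(y).
\]

\subsection{Lyapunov exponents in a strip}

The functions $\ell_n$ and $L_n^k$ are convex, being horizontal means of periodic subharmonic functions, and they vanish at $0$. Their limits are convex too. By subadditivity, $nL\le\ell_n$ and $L^k\le L^k_n$.

\begin{thm}[Avila {\cite[Theorems 5 and 6]{A15}}]\label{avila}
Let $\lambda(y)$ be the Lyapunov exponent at height $y$ of a $1$-periodic holomorphic $\SL(2,\C)$-cocycle on a strip, with irrational frequency.
\begin{itemize}
\item[(a)] The right derivative of $\lambda$ takes its values in $2\pi\Z$.
\item[(b)] If $\lambda$ is positive and affine on an open interval $J$, then the cocycle is uniformly hyperbolic at every height in $J$. That is, on $\{\Im z\in J\}$ there is an invariant holomorphic splitting $\C^2=E^u(z)\oplus E^s(z)$, and the iterates expand $E^u$ and contract $E^s$ exponentially, uniformly on each horizontal line.
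\end{itemize}
\end{thm}

We apply this to $(\alpha/\chi,U(\chi\,\cdot))$. By (a), the right derivative of $L$ lies in $\pi\Z$. It is right-continuous by convexity, and $L$ is even. Hence $\omega_1$ is a nonnegative integer, and we can fix $h>0$ such that $U$ is holomorphic near $\overline{S_h}$ and
\begin{equation}\label{affine}
L(y)=\pi\omega_1|y|\qquad\text{for }|y|\le h .
\end{equation}

For every $b>L(h)$ there is a constant $K_b$ with
\begin{equation}\label{growth}
\|U_n(z)\|\le K_be^{b|n|}\qquad(n\in\Z,\ z\in\partial S_h).
\end{equation}
To see this, choose $N$ with $\ell_N(h)<Nb$, cut $U_n$ into blocks of length $N$, and use the unique ergodicity of the rotation by $N\alpha$. Negative times are covered by $\|U_{-n}(z)\|=\|U_n(z-n\alpha)\|$.

\subsection{Factorization}

A bounded holomorphic matrix function on $S_h$ has boundary values almost everywhere, and its norm on $S_h$ is at most their essential supremum. We refer to this as the maximum principle.

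\begin{lem}\label{const}
A holomorphic matrix function $F$ on $S_h$ with $\|F\|\le1$ and $\|F^{-1}\|\le1$ is a unitary constant.
\end{lem}
\begin{proof}
Each $F(z)$ is unitary, so $F^*=F^{-1}$ is both antiholomorphic and holomorphic.
\end{proof}

\begin{thm}[Wiener--Masani \cite{WM}; see also \cite{HL}]\label{WMthm}
Let $H$ be a measurable Hermitian matrix function on $\partial S_h$ with $c^{-1}I\le H\le cI$ for some $c>0$. Then $H$ has a \emph{factor}: a holomorphic matrix function $B$ on $S_h$ such that $B$ and $B^{-1}$ are bounded and $B^*B=H$ almost everywhere on $\partial S_h$. Any other factor is $MB$, with $M$ a unitary constant.
\end{thm}

The theorem is usually stated on the disc, with $B$ in the Hardy class $H^2$ and $\det B$ outer. The bounds on $H$ then make $B$ and $1/\det B$ bounded, and a conformal map carries the statement to $S_h$. Uniqueness follows from the maximum principle and Lemma~\ref{const}, applied to the quotient of two factors.

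\section{Global results I. Zero acceleration}

\begin{prop}\label{zero}
If $\omega_1=0$, there are holomorphic maps $\tilde B_j:S_h\to\SL(2,\C)$, unitary on $\R$ and with $\tilde B_j(z+\chi)=\pm\tilde B_j(z)$, such that $U^{\tilde B_j}$ converges to a constant in $\SU(2)$, uniformly on $S_r$ for every $r<h$.
\end{prop}

We first construct conjugacies that are periodic only up to a unitary matrix. This step is valid for any value of $\omega_1$.

\begin{lem}\label{key}
For every $b>L(h)$ there are a holomorphic map $B:S_h\to\SL(2,\C)$ and a matrix $M\in\SU(2)$ such that
\[
B(\R)\subset\SU(2),\qquad B(z+1)=MB(z),\qquad \sup_{S_h}\|U^B\|\le e^b .
\]
\end{lem}

\begin{proof}
For $z\in\partial S_h$ define
\[
G(z)=\sum_{n\in\Z}e^{-2b|n|}\,U_n(z)^*U_n(z),\qquad H(z)=\frac{G(z)}{\sqrt{\det G(z)}} .
\]
The series converges uniformly, by \eqref{growth} with an exponent between $L(h)$ and $b$. So $G$ is continuous and $1$-periodic, and $G\ge I$. Shifting the index of summation gives
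\begin{equation}\label{almost}
e^{-2b}G(z)\le U(z)^*G(z+\alpha)U(z)\le e^{2b}G(z).
\end{equation}
By \eqref{sym}, $U_n(\bar z)^*U_n(\bar z)$ is the inverse of $U_n(z)^*U_n(z)$, and so equals its adjugate. The adjugate is linear on $2\times2$ matrices. Hence $G(\bar z)$ is the adjugate of $G(z)$, and $H(\bar z)=H(z)^{-1}$.

Let $B$ be a factor of $H$. We use the uniqueness in Theorem~\ref{WMthm} three times.
\begin{itemize}
\item The function $\det B$ is a factor of $\det H=1$, so it is a constant of modulus one. Multiplying $B$ by a scalar of modulus one, we arrange that $\det B=1$.
\item The function $B(z+1)$ is a factor of $H$. So $B(z+1)=MB(z)$ with $M\in\SU(2)$.
\item The function $(B(\bar z)^*)^{-1}$ is a factor of $H$, so it equals $VB(z)$ with $V$ unitary. For real $x$ this reads $V=(B(x)B(x)^*)^{-1}$. A positive definite unitary matrix is the identity, so $B(x)\in\SU(2)$.
\end{itemize}

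Let $W=U^B$, a bounded holomorphic map from $S_h$ to $\SL(2,\C)$. For almost every $z\in\partial S_h$,
\[
W(z)^*W(z)=(B(z)^*)^{-1}\,U(z)^*H(z+\alpha)U(z)\,B(z)^{-1}.
\]
By \eqref{almost}, this matrix lies between $\rho e^{-2b}I$ and $\rho e^{2b}I$, where $\rho=\sqrt{\det G(z)/\det G(z+\alpha)}$. Its eigenvalues are $\|W(z)\|^{\pm2}$, and taking their ratio gives $\|W(z)\|^4\le e^{4b}$. The maximum principle extends this bound to $S_h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{zero}]
By \eqref{affine}, $L(h)=0$. Lemma~\ref{key} with $b=1/j$ gives $B_j$ and $M_j$. Put $W_j=U^{B_j}$. One of the matrices $\pm M_j^\chi$ has nonnegative trace, so $M_j^\chi=\pm e^{X_j}$ with $X_j\in\mathfrak{su}(2)$ and $\|X_j\|\le\pi/2$.

By Montel's theorem we may pass to a subsequence along which $X_j\to X$ and $W_j\to C$ locally uniformly on $S_h$. The limit has determinant one and norm at most one. By Lemma~\ref{const} it is a constant $C\in\SU(2)$. Letting $j\to\infty$ in
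\[
W_j(z+\chi)=e^{X_j}W_j(z)e^{-X_j}
\]
shows that $C$ commutes with $e^X$. As $\|X\|\le\pi/2$, the matrices $X$ and $e^X$ have the same eigenspaces, so $C$ commutes with $X$.

Now set $\tilde B_j(z)=e^{-zX_j/\chi}B_j(z)$. This map is unitary on $\R$ and satisfies $\tilde B_j(z+\chi)=\pm\tilde B_j(z)$. Moreover
\[
U^{\tilde B_j}(z)=e^{-(z+\alpha)X_j/\chi}\,W_j(z)\,e^{zX_j/\chi}\longrightarrow e^{-\alpha X/\chi}C
\]
locally uniformly on $S_h$. The left side is $\chi$-periodic, so the convergence is uniform on $S_r$ for $r<h$.
\end{proof}

\begin{rem}\label{period}
If $\chi=2$, one can also write $M_j=\pm e^{X_j}$ and conjugate by $e^{-zX_j}B_j(z)$, whose image under $\Pi$ is $1$-periodic. Since $U(z+1)=-U(z)$, the limit $C$ now anticommutes with $e^X$. Both matrices are then traceless, and $X=\frac\pi2e^X$. The conjugates converge to $e^{-(2z+\alpha)X}C$. In suitable coordinates its image under $\Pi$ is $R_{z+\alpha/2}\diag(1,-1,-1)=R_{\alpha/4}E(z)R_{-\alpha/4}$. So if $\omega_1=0$ and $A$ is not contractible, the closure of its $1$-periodic conjugacy class contains the cocycle \eqref{model}.
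\end{rem}

\section{Global results II. Nonzero acceleration}

Assume that $\omega_1>0$. By \eqref{affine} and Theorem~\ref{avila}(b), $U$ has a hyperbolic splitting on $\{0<\Im z<h\}$. Let $P(z)$ be the projection onto $E^u(z)$ along $E^s(z)$. It is holomorphic, and it is $1$-periodic because the sign in \eqref{sym} does not affect the splitting. It satisfies
\begin{equation}\label{inv}
P^2=P,\qquad \tr P=1,\qquad U(z)P(z)=P(z+\alpha)U(z).
\end{equation}

\begin{prop}\label{reflect}
The map $P$ extends holomorphically to $S_h$, and $P(x)$ is an orthogonal projection for real $x$.
\end{prop}

\begin{proof}
\emph{Step 1: the mean of $\ln\|P\|$ is $O(y)$.}
Fix $y\in(0,h)$ and let $u(z)$ be a unit vector in $E^u(z)$. Since $P$ has rank one, $\|U_nP\|=\|U_nu\|\,\|P\|$. On the line $\Im z=y$ we have $\|U_nu\|\to\infty$ and $\|U_n(I-P)\|\to0$ uniformly. Therefore
\[
\ln\|U_n\|-\ln\|U_nu\|\longrightarrow\ln\|P\|
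\]
uniformly on this line. The term $\ln\|U_nu\|$ is a Birkhoff sum of $\ln\|Uu\|$, so its mean is $n$ times a constant. Dividing by $n$ identifies the constant as $L(y)$. Thus
\[
g(y):=\int_0^1\ln\|P(x+iy)\|\,dx=\lim_{n\to\infty}\bigl(\ell_n(y)-nL(y)\bigr).
\]
By \eqref{affine}, each function $\ell_n-nL$ is convex on $[0,h]$ and vanishes at $0$. Passing to the limit,
\begin{equation}\label{linear}
g(y)\le Ky\quad\text{for }0<y\le h/2,\qquad\text{where }K=2g(h/2)/h .
\end{equation}

\emph{Step 2: $P$ becomes Hermitian.}
The function $\ln\|P\|$ is subharmonic and nonnegative. For small $y$, the mean value inequality on the disc of radius $y/2$ about $x+iy$ gives
\[
\ln\|P(x+iy)\|\le\frac4{\pi y^2}\int_{y/2}^{3y/2}g(t)\,dt\le\frac{4K}\pi .
\]
So $P$ is bounded near $\R$. In an orthonormal basis starting with $u$, the matrix of $P$ has the form $\left(\begin{smallmatrix}1&a\\0&0\end{smallmatrix}\right)$. Hence
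\[
\|P-P^*\|^2=|a|^2=\|P\|^2-1\le2\|P\|^2\ln\|P\| .
\]
Together with \eqref{linear}, this shows that $(P-P^*)(\cdot+iy)\to0$ in $L^2(\T)$ as $y\to0^+$.

\emph{Step 3: reflection.}
Expand $P(z)=\sum_{k\in\Z}P_ke^{2\pi ikz}$ on $\{0<\Im z<h\}$. The $k$-th Fourier coefficient of $(P-P^*)(\cdot+iy)$ is $P_ke^{-2\pi ky}-P_{-k}^*e^{2\pi ky}$. By Step 2, $P_k=P_{-k}^*$. The series converges absolutely at each height $y\in(0,h)$, so by this symmetry it does so at height $-y$, and hence on all of $S_h$. Its sum is Hermitian on $\R$. The identities \eqref{inv} persist by analytic continuation.
\end{proof}

\section{Proof of main results}

\subsection{Proof of Theorem~\ref{thmB}}

For a Hermitian matrix $Y$, let $\sigma_k(Y)$ be the sum of its $k$ largest eigenvalues. This is a Lipschitz function of $Y$. Put $m_n=\int_0^1\sigma_k(iD_n(x))\,dx$. As $D$ is real and skew-symmetric, the spectrum of $iD$ is symmetric about $0$, so $m_n\to2\pi(d_1+\dots+d_k)$.

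For fixed $n$ we have $A_n(x+iy)=A_n(x)\bigl(I+ny\,iD_n(x)+O(y^2)\bigr)$ uniformly in $x$, with $A_n(x)$ orthogonal and $iD_n(x)$ Hermitian. Hence $m_n$ is the right derivative of $L_n^k$ at $0$. Since $L^k\le L_n^k$, both functions vanish at $0$, and $L_n^k$ is convex,
\[
2\pi\omega^k\le m_n\le \frac{L_n^k(y)}y\qquad\text{for all }n\text{ and all }y>0\text{ in the strip}.
\]
Let $n\to\infty$ and then $y\to0^+$. This gives $\omega^k=d_1+\dots+d_k$ for every $k$. \qed

\subsection{Proof of Theorem~\ref{thmA} (1)}

If $\omega_1=0$, take the maps $\tilde B_j$ of Proposition~\ref{zero}. Then $\Pi\circ\tilde B_j$ belongs to $C^\omega(\R/\chi\Z,\SO(3,\R))$, and $A^{\Pi\circ\tilde B_j}=\Pi\circ U^{\tilde B_j}$ converges to a constant uniformly on $S_r$ for every $r<h$.

Conversely, suppose that $A^{B_j}\to C\in\SO(3,\R)$ uniformly on some $S_r$. Each $B_j$ is holomorphic near $\R$, so $A^{B_j}$ and $A$ have the same top exponent at small heights. The top exponent of $A^{B_j}$ is thus a convex function on $[0,r)$ with value $0$ and slope $2\pi\omega_1$ at $0$. Evaluating it at $r/2$ gives
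\[
0\le\pi\omega_1r\le\sup_{S_r}\ln\|A^{B_j}\|\longrightarrow\ln\|C\|=0 .
\]
So $\omega_1=0$. \qed

\subsection{Proof of Theorem~\ref{thmA} (2)}

Let $P$ be as in Proposition~\ref{reflect}. The analytic curve $x\mapsto\ker P(x)$, $x\in\T$, cannot fill $\C\mathbb P^1$. So there is $v\in\C^2$ with $P(x)v\ne0$ for all real $x$. Write $Pv/\|Pv\|=(u_1,u_2)^T$ and define $B\in C^\omega(\T,\SU(2))$ by
\[
B^{-1}=\begin{pmatrix}u_1&-\bar u_2\\u_2&\bar u_1\end{pmatrix}.
\]
By \eqref{inv}, the matrix $U^B(x)\in\SU(2)$ preserves the first coordinate line. Hence $U^B=\diag(e^{i\pi\theta},e^{-i\pi\theta})$ for a real analytic function $\theta$. By \eqref{sym}, $\theta(x)=dx+\varphi(x)$ with $d\in\Z$ and $\varphi\in C^\omega(\T,\R)$.

At a small height $y>0$, this diagonal cocycle has exponent $\pi\bigl|\int_0^1\Im\theta(x+iy)\,dx\bigr|=\pi|d|y$. So $|d|=\omega_1$ by \eqref{affine}. Conjugation by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ changes the sign of $\theta$, so we may assume $d=\omega_1$. Then $A^{\Pi\circ B}(x)=R_{\omega_1x+\varphi(x)}$.

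If $\beta(\alpha)=0$, the series
\[
\psi(x)=\sum_{k\ne0}\frac{\hat\varphi(k)}{1-e^{2\pi ik\alpha}}\,e^{2\pi ikx}
\]
has exponentially decaying coefficients. It defines $\psi\in C^\omega(\T,\R)$ with $\varphi(x)+\psi(x+\alpha)-\psi(x)=\hat\varphi(0)$. A further conjugation by $R_{\psi(x)}$ gives $R_{\omega_1x+\hat\varphi(0)}$. \qed

\begin{rem}\label{sharp}
Let $\beta(\alpha)>0$ and let $d\ge1$ be an integer. Choose $\delta>0$ and positive integers $k_1<k_2<\cdots$ with $\dist(k_j\alpha,\Z)\le e^{-\delta k_j}$. Then $\varphi(x)=\sum_j|1-e^{2\pi ik_j\alpha}|\cos2\pi k_jx$ is analytic, and $R_{dx+\varphi(x)}$ has $\omega_1=d$. Suppose that an analytic $B$, of period one or two, conjugates it to $R_{dx+c}$. At small positive heights the two cocycles have the same unstable line, one of the constant lines $\C(1,\pm i,0)$. So $B$ preserves this line, also on $\R$ by continuity. Hence $B=R_\eta$ with $\eta'$ periodic and analytic, and $\eta'(x)-\eta'(x+\alpha)=\varphi'(x)$. The Fourier coefficient of $\eta'$ at frequency $k_j$ then has modulus $\pi k_j$, which is impossible. So the normal form with constant $\varphi$ fails for every $\alpha$ with $\beta(\alpha)>0$.
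\end{rem}

\appendix
\section{Uniform hyperbolicity}\label{app}

This appendix is not needed if one quotes Theorem~\ref{avila}(b). It derives the hyperbolicity used in Section 4 from \eqref{affine} and Lemma~\ref{key}.

Let $\omega_1>0$, fix $y\in(0,h)$, and put $\mu=e^{L(y)}>1$. Apply Lemma~\ref{key} with $b_j\downarrow L(h)$, and pass to a subsequence along which $W_j=U^{B_j}$ converges locally uniformly to some $W$. In what follows $z$ lies on the line $\Im z=y$.

Since $W_j$ is unitary on $\R$, the three lines theorem gives $\|W_j(z)\|\le e^{b_jy/h}$. So $\|W(z)\|\le\mu$ by \eqref{affine}. The norms of the iterates of $W_j$ are $1$-periodic and have mean growth rate $L(y)$. By subadditivity, $\ln\|W_j(z+\alpha)W_j(z)\|$ has mean at least $2L(y)$. In the limit these two bounds force
\[
\|W(z)\|=\mu,\qquad\|W(z+\alpha)W(z)\|=\mu^2
\]
for all $z$ on the line. Hence $W(z)$ maps its most expanded direction $e(z)$ to $e(z+\alpha)$. It therefore maps the closed cone of slope $1$ about $e(z)$ onto the cone of slope $\mu^{-2}$ about $e(z+\alpha)$.

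For large $j$, let $\mathcal C_j(z)$ be the closed cone of slope $1$ about the most expanded direction of $W_j(z)$, regarded as a disc in $\C\mathbb P^1$. By continuity, $W_j(z)$ maps $\mathcal C_j(z)$ into the interior of $\mathcal C_j(z+\alpha)$ for $0\le\Re z\le1$. Also $\mathcal C_j(z+1)=M_j\mathcal C_j(z)$. So $B_j(z)^{-1}\mathcal C_j(z)$ is a continuous $1$-periodic field of discs which $U$ maps strictly inside itself.

This is the cone criterion for uniform hyperbolicity, and the same field works at nearby heights. By the Schwarz lemma, $E^u$ and $E^s$ are then locally uniform limits of forward and backward images of constant directions. In particular they are holomorphic.

\end{document}
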